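\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bL}{\mathbf L}
\newcommand{\bT}{\mathbf T}
\newcommand{\bV}{\mathbf V}
\newcommand{\dlog}{\,d\log}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
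\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{$p$-adic estimates of $L$-functions of\\ overconvergent $F$-isocrystals on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives a ``Newton over Hodge'' bound for the $L$-function of an arbitrary overconvergent $F$-isocrystal of rank $n<p$ on a curve over a finite field of characteristic $p$. Apart from $n$, $p$, the genus and the number of punctures, the bound involves only the least Frobenius slope and the highest ramification break at each puncture. This answers a question of Kramer-Miller, who treated exponential sums. For unit-root isocrystals we prove a sharper bound, valid for all $n$ and $p$, which contains his theorem. In rank $n\geq 2$ the bounding polygon has extra segments of slope zero, whose number grows linearly with the breaks. We show by examples that they cannot be removed.
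\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $p$ be a prime, let $q=p^a$, and let $V$ be a smooth affine curve over $\F_q$. Many sums over $V(\F_{q^k})$ that occur in number theory are sums of Frobenius traces of an overconvergent $F$-isocrystal $M$. Rank one accounts for character sums. Higher rank accounts for sums of Kloosterman sums, for point counts in families of varieties and, by work of Abe \cite{Abe}, for Hecke eigenvalues of cusp forms over function fields. The sums are encoded by the rational function
\[
L(M,s)=\prod_{y\in |V|}\det\big(1-\mathrm{Frob}_y\,s^{\deg y}\mid M_y\big)^{-1}.
\]
Its degree is determined by the rank of $M$, the Euler characteristic of $V$ and the wild ramification at infinity. We ask to what extent the same data control the $p$-adic valuations of its zeros.

For exponential sums, Kramer-Miller \cite{KM1} proved that the Newton polygon lies above a polygon to which a point of Swan conductor $d$ contributes the slopes $\frac1d,\dots,\frac{d-1}d$. In \cite[\S1.4]{KM1} he asked for a bound for a general $M$, in terms of its conductors and possibly its Frobenius slopes. He also suggested that the theorem should generalize directly when $M$ is unit-root. We prove a bound for general $M$, and we show that a correction term is needed even in the unit-root case.

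\subsection{Statement of main theorem}
\subsubsection{Overconvergent $F$-isocrystals on curves}
Let $X/\F_q$ be a smooth, proper, geometrically connected curve of genus $g$, and let $V=X-S$ with $S$ finite and nonempty. Extending $\F_q$ does not change $q$-adic slopes, so we assume that the points of $S$ are rational. Let $M$ be an overconvergent $F$-isocrystal of rank $n$ on $V$ with coefficients in $\overline\Q_p$.

We call $M$ \emph{integral} if its Frobenius eigenvalues at all closed points have nonnegative valuation. This is only a normalization. A constant twist moves the least slope of $M$ to $0$, and it shifts all slopes of $L(M,s)$ by the same amount.

For $x\in S$ let $\lambda_x\in\Q_{\geq0}$ be the highest break of $M$ at $x$. It is at most the Swan conductor, and equals it when $n=1$. Put
\[
\Lambda=\sum_{x\in S}\lambda_x,\qquad \kappa=\max(0,\,2g-2+|S|).
\]
Let $NP_q(M)$ be the $q$-adic Newton polygon of the numerator of $L(M,s)$. For a real number $z\geq0$, let $HP(z)$ be the polygon that begins with a horizontal segment of length $z$ and continues with the slopes
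\[
\bigsqcup_{x\in S}\Big\{\frac{k}{\lambda_x}\ :\ k\in\Z,\ 0<k<\lambda_x\Big\}^{\times n}\ \sqcup\ \{1,1,1,\dots\}.
\]

\begin{theorem}\label{main}
If $M$ is integral and $n<p$, then $NP_q(M)$ lies above $HP(z)$, where
\[
z=n(g-1+|S|)+n(n+2)\kappa+\frac{n(n+1)}{2p}\,\Lambda .
\]
\end{theorem}

No assumption is made on the other slopes of $M$ or on its monodromy, and $M$ need not come from characteristic zero. In the unit-root case the constant improves and the rank is unrestricted.

\begin{theorem}\label{unit}
If $M$ is unit-root, then for all $n$ and $p$ the polygon $NP_q(M)$ lies above $HP(z)$, where
\[
z=n(g-1+|S|)+\frac{n(n-1)}{2p}\,\Lambda .
\]
\end{theorem}

For an Artin--Schreier character this is \cite[Theorem 1.1]{KM1}, without the hypothesis $p\geq3$. The term in $\Lambda$ is absent in rank one. The next result shows that in ranks $2\leq n\leq p$ it is necessary, and that its coefficient in Theorem \ref{unit} is optimal up to the factor $p/(p+1)$.

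\begin{theorem}\label{sharp}
Let $2\leq n\leq p$ and let $d\geq1$ be prime to $p$. Over some finite field of characteristic $p$ there is a unit-root overconvergent $F$-isocrystal $M$ of rank $n$ on $\mathbb A^1$, with $\Lambda=d(p+1)$, such that $NP_q(M)$ has at least
\[
\frac{n(n-1)}{2(p+1)}\,\Lambda
\]
segments of slope zero.
\end{theorem}

Here $n(g-1+|S|)=0$, so the direct generalization of \cite[Theorem 1.1]{KM1} would allow no such segment.

\begin{remark}
For $\Lambda>0$, Theorem \ref{main} gives $NP_q(M)(j)\geq (j-z)^2/(2n\Lambda)$ when $z\leq j\leq z+n\Lambda$. Suppose that all breaks at each $x$ equal $\lambda_x$, that $\Lambda$ is large compared with $n\kappa$, and that $p$ is large compared with $n$. Then $L(M,s)$ has about $n\Lambda$ zeros, $z$ is small in comparison, and the bound is close to the polygon of uniformly distributed slopes in $[0,1]$.
\end{remark}

\subsubsection{$L$-functions of $\ell$-adic sheaves}
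\begin{corollary}
Fix a prime $\ell\neq p$ and an isomorphism $\overline\Q_\ell\cong\overline\Q_p$. Let $\mathcal F$ be a lisse $\overline\Q_\ell$-sheaf of rank $n<p$ on $V$ whose Frobenius eigenvalues are $p$-adically integral. Then the bound of Theorem \ref{main} holds for $L(\mathcal F,s)$, with $\lambda_x$ the highest break of $\mathcal F$ at $x$.
\end{corollary}

\begin{proof}
By \cite{Abe} there is an $M$ with the same Frobenius polynomials as $\mathcal F$. Companions have the same Swan conductors \cite[\S2.4]{Ke2}. After shrinking $V$, tensor both with a local system of finite monodromy whose only break at $x$ is $b$. This gives $\sum_j\max(b,\lambda_j(M))=\sum_j\max(b,\lambda_j(\mathcal F))$ for a dense set of $b>0$, where the $\lambda_j$ are the breaks at $x$. Hence the breaks agree.
\end{proof}

\subsection{Idea of proof and previous work}
\subsubsection{The Monsky trace formula}
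By the Monsky trace formula, the slopes of $L(M,s)$ below $1$ are those of an operator $U_p$ on differential forms with values in the dual of $M$. As in \cite{KM1}, we estimate $U_p$ on a module of forms defined by growth conditions at infinity. Two problems arise.

\begin{question}\label{q1}
Which growth condition should be imposed at $x\in S$, when no explicit Frobenius matrix is available?
\end{question}

\begin{question}\label{q2}
Which $F$-crystal inside $M$ should be used?
\end{question}

\subsubsection{Previous work}
For exponential sums on $\mathbb A^1$ and $\mathbb G_m$ the bound is due to Robba \cite{Ro}, and on tori to Adolphson--Sperber \cite{AS}. Liu--Wei \cite{LW} allowed characters of $p$-power order. For $p\geq3$, characters on general curves are treated in \cite{KM1,KM2}, and Kramer-Miller--Upton \cite{KU} study when the bound is attained. The polygon of \cite{KM2} also takes account of tame exponents, which ours ignores. In these works Question \ref{q1} is answered by a splitting function, and Question \ref{q2} does not arise. In higher rank there are Hodge bounds for particular families, such as symmetric powers of the Kloosterman sheaf \cite{FSY}. Miller \cite{Mi} bounds the cohomology of mod $p$ sheaves, which concerns slope zero only.

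\subsubsection{The approach to Questions \ref{q1} and \ref{q2} in this article}
By a theorem of Christol--Dwork \cite{CD}, the operator $U_p$ carries the circle $v(t)=\delta$ to the circle $v(t)=p\delta$ whenever $\delta<\frac1{(p-1)\lambda_x}$. Start with a lattice on the first circle, apply $U_p$, and interpolate back between the result and the given lattice at $v(t)=0$. This operation contracts by a factor $p$. Iterating it, and closing up under the connection at each step, produces the growth condition.

For Question \ref{q2} we take the smallest crystal that contains a lattice of eigenforms of slope less than $1$. Together with the growth conditions it defines a vector bundle $\bB$ on $X$ with a logarithmic connection. An argument of Arakelov type bounds the degrees of the line quotients of $\bB$ from below. That bound has size $\Lambda$, which by itself would be useless. But the image of $U_p$ is governed by the Frobenius antecedent $\bC$ of $\bB$, and passing to $\bC$ divides this error by $p$. The choice of an extremal lattice is in the spirit of Langton \cite{La}. The relation between $\bB$ and $\bC$ is a form of the Cartier transform of Ogus--Vologodsky \cite{OV}, though we prove what we need directly.

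\subsection{Further work}
Theorem \ref{main} uses neither the lower breaks nor the higher Frobenius slopes of $M$, and it does not distinguish between slopes of $L(M,s)$ that are at least $1$. We have not obtained refinements in these directions. We also do not expect the coefficient $n(n+2)$ of $\kappa$ to be optimal. The hypothesis $n<p$ is needed to compare two lifts of Frobenius. A bound of this shape has little force once $n$ reaches $p$: for $n=p$, at least a fraction $\frac p{2(p+1)}$ of the slopes in Theorem \ref{sharp} are zero.

\subsection{Outline}
Notation is fixed in \S\ref{s:not}, and \S\ref{s:glob} reduces the theorems to a length estimate. Questions \ref{q1} and \ref{q2} are settled in \S\ref{s:loc} and \S\ref{s:crys}. We prove Theorems \ref{main} and \ref{unit} in \S\ref{s:fin}, and Theorem \ref{sharp} in \S\ref{s:ex}.

\section{Notation}\label{s:not}

\subsection{Conventions}
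Let $W=W(\F_q)$. Let $E$ be a finite extension of $W[1/p]$ over which $M$ is defined, with integers $\cO$, uniformizer $\varpi$ and residue field $\F$. The valuation $v$ satisfies $v(p)=1$, and $p^b$ denotes any element of valuation $b$. We enlarge $E$, finitely many times, whenever such elements are needed. We write $b^+=\max(b,0)$.

All $W$-algebras are tensored with $\cO$ over $\Z_p$ without change of notation. They then split into $a$ factors, which Frobenius permutes cyclically. Ranks, bases and valuations are understood factor by factor. For a lattice $Q$ we put $v_Q(m)=\max\{b: m\in p^bQ\}$, and we use the same notation on the top exterior power. The index $[Q:Q_1]$ of a sublattice is the valuation of the determinant of the inclusion, summed over the factors. The length $\ell$ of $\cO$-modules is normalized by $\ell(\cO/p)=1$.

\subsection{Definitions of local rings}
Let $\cE_0$ be the Amice ring of series $\sum_{i\in\Z}a_it^i$ with bounded coefficients in $W\otimes E$ and $a_i\to0$ as $i\to-\infty$. For rational $c>0$, let $\cE_c$ be the Amice ring with parameter $p^c/t$. Let $\cA_c$ be the ring of bounded analytic functions on the annulus $0<v(t)<c$. It is dense in both $\cE_0$ and $\cE_c$. For $f\in\cA_c$, the Gauss valuation of $f$ at $v(t)=c'$ is a concave function of $c'\in[0,c]$, and it is affine if $f$ is a unit.

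We put $\partial=d/dt$ and $\theta=t\partial$, and use the same letters for their action through a connection.

\subsection{Parabolic bundles}
Let $\overline X=X\otimes_{\F_p}\F$. This is a disjoint union of $a$ curves of genus $g$, and we define $\overline V$ and $\overline S$ in the same way. A \emph{parabolic bundle} $\bV$ is a vector bundle on $\overline V$ together with, for each $x\in\overline S$, a real valuation $w_x$ on the $\F((t))$-vector space $\bV\otimes\F((t))$. For $y\in \overline V$, let $w_y$ be the order of vanishing. A \emph{morphism} is a linear map that does not decrease any $w_y$.

The degree of $\bV$ is $\sum_{y\in\overline X}\deg(y)w_y(e)$, where $e$ is a generic basis of $\det\bV$. Let $\mu(\bV)\in\mathbb R$ be the infimum of $\deg\bL$ over all nonzero morphisms from $\bV$ to a parabolic line bundle $\bL$ on a single component of $\overline X$. The sections with all $w_x\geq0$ form an ordinary bundle $\bV_{\geq0}$. We write $\Omega(S)$ for the logarithmic canonical bundle, generated at $x$ by $d\log t$.

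\begin{lemma}\label{RR}
Let $\bV$ have rank $n$.
\begin{enumerate}
\item If $\mu(\bV)\geq\kappa$, then $H^1(\overline X,\bV_{\geq0})=0$.
\item If $\mu(\bV)\geq0$, then $H^1(\overline X,\bV_{\geq0}\otimes\Omega(S))=0$. Moreover, let all $\lambda_x$ be positive, and let $h^0(u)$ be the dimension of the space of sections of $\bV\otimes\Omega(S)$ with $w_x\geq-u\lambda_x$ for all $x$. Then for $r\geq 0$,
\[
\frac1a\int_0^rh^0(u)\,du\leq\Big(n(g-1+|S|)+\frac{\deg\bV}a\Big)r+n\sum_{x\in S}\sum_{k\geq1}\Big(r-\frac k{\lambda_x}\Big)^+ .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal N$ be a line bundle on one component and let $f:\bV_{\geq0}\to\mathcal N(-S)$ be nonzero. Then $\ord_x f(m)\geq\lfloor w_x(m)\rfloor+1$, the order being taken in $\mathcal N$. Since $w_x$ takes finitely many values modulo $\Z$, this is at least $w_x(m)+\epsilon$ for some $\epsilon>0$. Hence $\mu(\bV)<\deg\mathcal N$. Both vanishing statements follow from Serre duality, by taking $\mathcal N$ to be $\Omega(S)$ and the trivial bundle.

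At each $x\in\overline S$ choose an orthogonal basis with valuations $w_{x,j}\in[0,1)$. Riemann--Roch gives
\[
h^0(u)=an(g-1+|S|)+\deg\bV+\sum_{x\in\overline S}\sum_{j=1}^n\big(\lfloor u\lambda_x+w_{x,j}\rfloor-w_{x,j}\big).
\]
For $w\in[0,1)$, the function $y\mapsto\int_0^y(\lfloor u+w\rfloor-w-\lfloor u\rfloor)\,du$ has period $1$, and on $[0,1]$ it equals $(y+w-1)^+-wy\leq0$. So we may replace each $w_{x,j}$ by $0$, which gives the inequality.
\end{proof}

\section{Global setup}\label{s:glob}

\subsection{Basic setup}
Lift $(X,S)$ to a smooth proper curve with sections over $W$, and let $R$ be the coordinate ring of the complement of the sections. Let $R^\dagger$ and $\widehat R$ be its weak and $p$-adic completions. Let $\cO_\cK$ be the completion of $R_{(p)}$, and put $\cK=\cO_\cK[1/p]$. We write $\Omega$ for the module of continuous $1$-forms over any of these rings.

Fix an $\cO$-linear lift $\nu:R^\dagger\to R^\dagger$ of the $p$-Frobenius. At each $x\in S$ choose a rational function $t$ that is a parameter along the section. Expansion in $t$ gives a faithfully flat map $\cO_\cK\to\cO_{\cE_0}$, and $\nu$ extends to both rings.

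Let $\cM$ be the realization of the \emph{dual} of $M$. It is a projective $R^\dagger[1/p]$-module of rank $n$, with a connection $\nabla$ and a horizontal isomorphism $\varphi:\nu^*\cM\to\cM$. We abbreviate $\varphi(1\otimes m)$ to $\varphi(m)$.

\begin{definition}
An $\cO_\cK$-lattice $N\subset\cM\otimes\cK$ is \emph{stable} if $\nabla N\subset N\otimes\Omega$ and $N\subset\varphi(\nu^*N)$. It is \emph{\'etale} if moreover $N=\varphi(\nu^*N)$.
\end{definition}

From now on $M$ is integral, and then stable lattices exist. Indeed, the generic slopes of $M$ are nonnegative, so $M\otimes\cK$ has a lattice preserved by Frobenius \cite{Ka}. Its dual $N$ satisfies $N\subset\varphi(\nu^*N)$. The smallest $\nabla$-stable module $N^\sharp\supset N$ is a lattice, because the connection is convergent. It is stable, because $\varphi(\nu^*N^\sharp)$ is $\nabla$-stable and contains $N$. If $M$ is unit-root, every stable lattice is \'etale, by comparison of determinants.

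\subsection{The $U_p$ operator and the trace formula}
The finite map $\nu$ has trace maps on functions and on forms. The first is divisible by $p$. The second lifts the Cartier operator and is surjective. Define $E$-linear operators on $\cM$ and on $\cM\otimes\Omega$ by
\[
U_p\big(f\varphi(m)\big)=\tfrac1p\Tr(f)\,m,\qquad U_p\big(\varphi(m)\otimes\omega\big)=m\otimes\Tr(\omega).
\]
They extend over $\widehat R$, $\cK$ and $\cE_0$, they preserve stable lattices, and $U_p\nabla=p\nabla U_p$. The Monsky trace formula \cite{Mo,EL} states that both operators are nuclear and that
\[
L(M,s^a)=\frac{\det(1-sU_p\mid\cM\otimes\Omega)}{\det(1-psU_p\mid\cM)} .
\]
All slopes of the denominator are at least $1$.

Let $Z\subset\cM\otimes\Omega$ be the finite-dimensional $U_p$-stable subspace belonging to the eigenvalues of valuation less than $1$. These valuations are the slopes $h_1,h_2,\dots$ of $NP_q(M)$ below $1$, each repeated $a$ times. By convex duality, $NP_q(M)$ lies above $HP(z)$ provided that
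\begin{equation}\label{goal}
\sum_i(r-h_i)^+\leq zr+n\sum_{x\in S}\sum_{k\geq1}\Big(r-\frac k{\lambda_x}\Big)^+\qquad\text{for all } r\in\Q\cap[0,1].
\end{equation}
Points with $\lambda_x=0$ contribute nothing to the double sum, and the right side is continuous in the $\lambda_x$. So in \S\S\ref{s:loc}--\ref{s:fin} we \emph{replace each $\lambda_x$ by a strictly larger rational number}, and we set
\[
\delta_x=\frac1{(p-1)\lambda_x}.
\]

\begin{lemma}\label{length}
Let $N$ be a stable lattice, and let $\cW\subset N\otimes\Omega$ be a $U_p$-stable $\cO$-submodule with $Z\subset\cW[1/p]$. Then
\[
a\sum_i(r-h_i)^+\leq\ell\big((U_p\cW+p^r\cW)/p^r\cW\big).
\]
\end{lemma}

\begin{proof}
The module $Z^\circ=Z\cap\cW$ is a $U_p$-stable lattice in $Z$, and $Z^\circ/p^r$ injects into $\cW/p^r$. If $U_p$ has elementary divisors $p^{e_j}$ on $Z^\circ$, its image in $Z^\circ/p^r$ has length $\sum_j(r-e_j)^+$. This is at least the left side, since the Newton polygon of a matrix lies above its Hodge polygon.
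\end{proof}

\section{Local $U_p$ operators}\label{s:loc}
Fix $x\in S$, and write $\lambda=\lambda_x$ and $\delta=\delta_x$.

\subsection{Extension to an annulus}
Let $\nu_0$ be the Frobenius lift $t\mapsto t^p$, and write $\nu(t)=t^p+p\Delta$. Over the bounded Robba ring, $\cM$ has a Frobenius structure $\varphi_0$ for $\nu_0$, related to $\varphi$ by Taylor's formula
\begin{equation}\label{taylor}
\varphi(m)=\sum_{k\geq0}\Delta^k\,\varphi_0\Big(\frac{(p\partial)^km}{k!}\Big).
\end{equation}

Let $\lambda^\circ<\lambda$ be the true highest break. By definition, the intrinsic radius of convergence of $\cM$ at $v(t)=c$ is $p^{-\lambda^\circ c}$ for small $c>0$. We recall the theorem of Christol--Dwork (\cite{CD}, \cite[\S10.4]{Ke1}). A differential module on an annulus with intrinsic radius greater than $p^{-1/(p-1)}$ is the $\nu_0$-pullback of a unique module with intrinsic radius greater than $p^{-p/(p-1)}$, and the second radius is the $p$-th power of the first.

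Applying this repeatedly, we extend $\cM$ to $0<v(t)\leq p\delta$ and $\varphi_0$ to $0<v(t)\leq\delta$, with the same formula for the radius. For $c\leq p\delta$, let $\cM(\cA_c)$ be the free $\cA_c$-module of bounded sections, and put $\cM_c=\cM(\cA_c)\otimes\cE_c$ and $\cM_0=\cM\otimes\cE_0$. The formula for the radius gives, in operator norm as $k\to\infty$,
\begin{equation}\label{radius}
t^k\partial^k\to0\ \text{ on }\cM_c,\qquad p^kt^k\partial^k\to0\ \text{ on }\cM_{pc}\qquad(c=0,\ \delta).
\end{equation}

Recall that $t^k\partial^k=\theta(\theta-1)\cdots(\theta-k+1)$. For any lattice $Q\subset\cM_c$, the sum $\sum_kt^k\partial^kQ$ is therefore a $\theta$-stable lattice. Likewise, for a lattice $Q\subset \cM_{pc}$, the sum $\sum_kp^kt^k\partial^kQ$ is a $p\theta$-stable lattice, and on it $(p\theta)^k\equiv p^kt^k\partial^k\bmod p$. Hence $p\theta$ is topologically nilpotent on $\cM_{pc}$.

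The local analogue of $U_p$ is
\[
U_p^0\Big(\sum_{i=0}^{p-1}t^i\varphi_0(m_i)\Big)=m_0,\qquad U_p^0(m\dlog t)=U^0_p(m)\dlog t .
\]
For $c\leq\delta$ it maps $\cM_c$ to $\cM_{pc}$ and $\cM(\cA_c)$ to $\cM(\cA_{pc})$.

\subsection{Three lemmas on lattices}

\begin{lemma}\label{ante}
Let $c\in\{0,\delta\}$, and let $Q\subset\cM_c$ be a finitely generated $\theta$-stable $\cO_{\cE_c}$-submodule. Then $Q':=U_p^0Q$ is stable under $p\theta$, and $Q=\varphi_0(\nu_0^*Q')$.
\end{lemma}

\begin{proof}
We have $\cM_c=\bigoplus_{i=0}^{p-1}t^i\varphi_0(\cM_{pc})$, and $\theta$ acts on the $i$-th summand through $i+p\theta$. Since $p\theta$ is topologically nilpotent, the projector onto this summand is the limit of $1-(\theta-i)^{(p-1)p^k}$. It therefore preserves $Q$. As $t/p^c$ is a unit of $\cO_{\cE_c}$, we get $Q=\bigoplus_i(t/p^c)^i\varphi_0(Q')$. Both claims follow.
\end{proof}

Throughout this section a prime denotes the image under $U_p^0$.

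\begin{lemma}\label{gap}
Let $c\in\{0,\delta\}$, and let $Q\subset\cM_c$ be a lattice stable under $p^b\theta$, where $b>0$. Let $Q^\sharp$ be the smallest $\theta$-stable lattice containing $Q$. Then $Q^\sharp\subset p^{-(n-1)b}Q$ and $[Q^\sharp:Q]\leq a\binom n2b$.
\end{lemma}

\begin{proof}
Work in one factor. Choose a basis $f_j$ of $Q$ such that the $p^{-e_j}f_j$ form a basis of $Q^\sharp$, with $0\leq e_1\leq\dots\leq e_n$. By minimality $e_1=0$. Suppose that $e_{j+1}>e_j+b$, and put
\[
Q_1=\varpi Q^\sharp+(Q^\sharp\cap p^{-e_j}Q).
\]
Then $Q\subset Q_1\subsetneq Q^\sharp$. The operator $\theta$ maps $Q^\sharp\cap p^{-e_j}Q$ into $Q^\sharp\cap p^{-e_j-b}Q$, which lies in $Q_1$. So $Q_1$ is $\theta$-stable, a contradiction. Hence $e_j\leq(j-1)b$ for all $j$.
\end{proof}

The third lemma is a form of Birkhoff factorization.

\begin{lemma}\label{birk}
Let $0<c\leq p\delta$, and let $D\subset\cM_0$ and $Q\subset\cM_c$ be lattices. Then
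\[
w(\bar m)=\max\{v_Q(m)/c\ :\ m\in\cM(\cA_c)\cap D\text{ lifts }\bar m\}
\]
is a valuation on $D/\varpi D$. There is a basis $f_j$ of $\cM(\cA_c)$ that is orthonormal for $v_D$ and orthogonal for $v_Q$. For any such \emph{adapted} basis, the $\bar f_j$ are orthogonal for $w$, and $w(\bar f_j)=v_Q(f_j)/c$.
\end{lemma}

\begin{proof}
Lifts exist by density. Expanding in a fixed basis shows that the elements of $\cM(\cA_c)\cap D$ with $v_Q\geq K$ reduce into $t^{K/c-O(1)}$ times a fixed $\F[[t]]$-lattice. As $v_Q$ is discrete, the maximum exists for $\bar m\ne0$. The function $w$ is a valuation, because units of $\F[[t]]$ lift to units of $\cO[[t]]$.

Choose an orthogonal basis $\bar f_j$ for $w$, and lifts $f_j$ attaining the maximum. Let $m\in\cM(\cA_c)\cap D$. Write $\bar m=\sum\bar F_j\bar f_j$, and lift each $\bar F_j$ to an $F_j\in\cO((t))$ of the same order. Then $v_Q(F_jf_j)\geq cw(\bar m)\geq v_Q(m)$, and $m-\sum F_jf_j\in\varpi D$. Iterating, we obtain $m=\sum G_jf_j$ with $G_j\in\cA_c$ and $v_Q(G_jf_j)\geq v_Q(m)$. So the $f_j$ form a basis. It is orthogonal for $v_Q$ on $\cM(\cA_c)$, and hence on $\cM_c$ by density. The last assertion holds because an integral $F\in\cA_c$ has valuation at most $c\ord_t\bar F$ at $v(t)=c$.
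\end{proof}

Valuations of units of $\cA_c$ are affine. Hence, for any generator $e$ of $\det\cM(\cA_c)$,
\begin{equation}\label{det}
w\big(p^{-v_D(e)}e\bmod\varpi\big)=\big(v_Q(e)-v_D(e)\big)/c .
\end{equation}

\subsection{The boundary lattice}
Fix a $\theta$-stable lattice $D\subset\cM_0$. Given a lattice $P\subset\cM_{p\delta}$, choose a basis $f_j$ adapted to $D$ and $P$. Let $I(P)\subset\cM_\delta$ be the lattice with basis $p^{-v_P(f_j)/p}f_j$. By concavity,
\begin{equation}\label{had}
v_{I(P)}(m)\geq(1-\tfrac1p)\,v_D(m)+\tfrac1p\,v_P(m)\qquad\text{for } m\in\cM(\cA_{p\delta}).
\end{equation}
Equality holds for the $f_j$, and the corresponding equality holds for generators of $\det\cM(\cA_{p\delta})$.

It follows that $I(P)$ is independent of the basis and increases with $P$. It also follows that
\[
I(p^bP)=p^{b/p}I(P),\qquad [I(P):I(P_1)]=\tfrac1p[P:P_1].
\]
Finally, if $P$ is stable under $p\theta$, then \eqref{had} applied to $\theta f_j$ shows that $I(P)$ is stable under $p^{1/p}\theta$.

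\begin{proposition}\label{bdry}
For every $\epsilon>0$ there is a $\theta$-stable lattice $Q\subset\cM_\delta$ such that
\[
I(Q')\subset Q\qquad\text{and}\qquad[Q:I(Q')]\leq a\Big(\frac{n(n-1)}{2p}+\epsilon\Big).
\]
\end{proposition}

\begin{proof}
Take any $\theta$-stable lattice $Q_0$. After multiplying it by a large negative power of $p$, we have $I(Q_0')\subset Q_0$. Define $Q_{k+1}=I(Q_k')^\sharp$. If $I(Q'_k)\subset Q_k$, then $Q_{k+1}\subset Q_k$, and so $I(Q'_{k+1})\subset I(Q'_k)\subset Q_{k+1}$. Thus the inclusion holds for all $k$.

Put $d_k=[Q_k:I(Q_k')]$ and $e_k=[Q_{k+1}:I(Q_k')]$. By Lemma \ref{ante} we have $[Q_k':Q_{k+1}']=[Q_k:Q_{k+1}]=d_k-e_k$. Therefore
\[
d_{k+1}=e_k+\tfrac1p(d_k-e_k).
\]
Lemma \ref{gap} with $b=1/p$ gives $e_k\leq an(n-1)/(2p)$. Hence $\limsup d_k\leq an(n-1)/(2p)$, and we take $Q=Q_k$ with $k$ large.
\end{proof}

For such a $Q$, inequality \eqref{had} gives
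\begin{equation}\label{key}
v_Q(m)\geq(1-\tfrac1p)\,v_D(m)+\tfrac1p\,v_{Q'}(m)\qquad\text{for } m\in\cM(\cA_{p\delta}).
\end{equation}
This remains true when $Q$ is replaced by $p^{-b}Q$ with $b\geq0$.

\subsection{Changing the Frobenius endomorphism}

\begin{lemma}\label{change}
Let $D\subset\cM_0$ be a $\theta$-stable lattice. Assume that $n<p$, or that $D'$ is $\theta$-stable. Let $\vartheta$ be the nilpotent linear operator induced by $p\theta$ on $D'/\varpi D'$.
\begin{enumerate}
\item We have $\varphi(\nu^*D')=D$. Modulo $\varpi$, the maps $\varphi$ and $\varphi_0$ differ by an operator of the form $1+\sum_{k\geq1}c_k\,\nu^*\vartheta^k$ with $c_k\in\F((t))$.
\item We have $(U_p-U_p^0)(D\,dt)\subset p\nabla D'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that $(p\partial)^{k-1}/k!$ preserves $D'$ for all $k\geq1$, and that $(p\partial)^k/k!$ maps $D'$ into $pD'$ for $k\geq p$. This is clear if $D'$ is $\theta$-stable. Suppose that $n<p$. For $k<p$ the claim holds because $p\partial$ preserves $D'$. For $k\geq p$, Lemma \ref{gap} gives $(p\partial)^{j}D'\subset p^{j-n+1}D'$ for all $j$, while
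\[
v(k!)\leq\frac{k-1}{p-1}\leq k-p+1\leq k-n .
\]
This proves the claim, and (1) follows from \eqref{taylor} and Lemma \ref{ante}.

Under the residue pairing, $U_p$ and $U_p^0$ are the transposes of the two Frobenius maps of $M$. Transposing Taylor's formula for $M$ gives
\[
U_p\omega-U_p^0\omega=-p\nabla\Big(\sum_{k\geq1}\frac{(-p\partial)^{k-1}}{k!}\,\frac{U_p^0(\Delta^k\omega)}{dt}\Big).
\]
The series converges by \eqref{radius}. For $\omega\in D\,dt$, its terms lie in $D'$ by the claim.
\end{proof}

\section{$F$-crystals and their vector bundles}\label{s:crys}

\subsection{The bundles $\bB$ and $\bC$}\label{ss:BC}
Let $N$ be a stable lattice, and assume that $n<p$ or that $N$ is \'etale. Define $N'\subset N$ by $U_p(N\otimes\Omega)=N'\otimes\Omega$. For $x\in S$ put $D_x=N\otimes\cO_{\cE_0}$. If $N$ is \'etale, then $D_x'=D_x$ by \eqref{taylor}. So Lemma \ref{change} applies in both cases. It shows that $N'\otimes\cO_{\cE_0}=D'_x$. Hence $N=\varphi(\nu^*N')$, and $N'$ is stable under $p\nabla$.

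Let $N_V$ and $N_V'$ be the intersections of $N$ and $N'$ with $\cM\otimes\widehat R$. They are reflexive modules over a regular ring of dimension two, and so they are projective. We have $N_V=\varphi(\nu^*N'_V)$.

Choose a lattice $Q_x$ for $D_x$ as in Proposition \ref{bdry}. Using the valuations of Lemma \ref{birk}, we define two parabolic bundles:
\begin{align*}
\bB&=N_V/\varpi,&&\text{with $w_x$ defined by $(D_x,Q_x)$ and $c=\delta_x$},\\
\bC&=N'_V/\varpi,&&\text{with $w_x$ defined by $(D'_x,Q'_x)$ and $c=p\delta_x$}.
\end{align*}
They are related as follows.
\begin{enumerate}
\item[(I)] The bundle $\bB$ has a connection for which $\theta$ does not decrease $w_x$. The operator $p\nabla$ induces a nilpotent morphism $\vartheta:\bC\to\bC\otimes\Omega(S)$. These statements follow from the stability of the four lattices under $\theta$ or $p\theta$.
\item[(II)] The inclusion $N'\subset N$ induces a morphism $\bC\to\bB$, by \eqref{key}.
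\item[(III)] Let $F$ be the endomorphism of $\overline X$ induced by the $p$-Frobenius of $X$. Over $\overline V$, the map $\varphi$ gives an isomorphism $F^*\bC\cong\bB$. At $x$, the map $\varphi_0$ gives such an isomorphism that respects valuations, because it takes an adapted basis to an adapted basis. The two isomorphisms differ by the unipotent operator of Lemma \ref{change}(1).
\end{enumerate}

\begin{proposition}\label{degree}
We have
\[
\frac{\deg\bC}a\leq\Big(\frac{n(n-1)}{2p}+\epsilon\Big)\Lambda,\qquad \mu(\bC)\geq\frac{\mu(\bB)}p-(n-1)\kappa .
\]
If $N$ is \'etale, then $\mu(\bC)\geq0$.
\end{proposition}

\begin{proof}
By (III) we have $\deg\bB=p\deg\bC$. We compare the two degrees in a second way. On one component write $\det N'=p^h\det N$, where $h\geq0$. Then $p^{-h}$ identifies $\det\bC$ with $\det\bB$ over $\overline V$. Let $d_x$ be the index of $I(Q_x')$ in $Q_x$ on this component, and let $e$ generate $\det\cM(\cA_{p\delta_x})$ with $v_{D_x}(e)=0$. By \eqref{det}, the valuations at $x$ of the corresponding sections of $\det\bB$ and $\det\bC$ are
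\[
\frac{v_{Q_x'}(e)/p+d_x}{\delta_x}\qquad\text{and}\qquad\frac{v_{Q_x'}(e)+h}{p\delta_x}.
\]
Their difference is at most $d_x/\delta_x=(p-1)\lambda_xd_x$. Summing over $\overline S$ gives
\[
(p-1)\deg\bC\leq(p-1)\sum_{x\in S}\lambda_x\,[Q_x:I(Q'_x)],
\]
which proves the first inequality.

Let $f:\bC\to\bL$ be a nonzero morphism, and let $i\leq n-1$ be maximal with $f\circ\vartheta^i\neq0$. The morphism $f\circ\vartheta^i:\bC\to\bL\otimes\Omega(S)^{i}$ kills the image of $\vartheta$. Its Frobenius pullback is therefore unaffected by the unipotent operators in (III), and it defines a nonzero morphism $\bB\to F^*(\bL\otimes\Omega(S)^i)$. Hence $\mu(\bB)\leq p(\deg\bL+i\kappa)$, which proves the second inequality.

If $N$ is \'etale, then $\vartheta=0$, so $i=0$ and $\mu(\bB)\leq p\mu(\bC)$. Also $\bC\to\bB$ is generically bijective, so $\mu(\bC)\leq\mu(\bB)$. Thus $\mu(\bC)\geq0$.
\end{proof}

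\subsection{Poles of eigenforms}
Choose a rational $r_0\in(0,1)$ larger than all the $h_i$. The eigenvalues of $p^{r_0}U_p^{-1}$ on $Z$ are integral, so there is an $\cO$-lattice $Z_0\subset Z$ with $Z_0\subset p^{-r_0}U_pZ_0$.

\begin{lemma}\label{poles}
For each $x\in S$ we have $Z\subset\cM(\cA_{\delta_x})\dlog t+\nabla\cM_0$. If $Z_0\subset N\otimes\Omega$, then every element of $Z_0$ reduces to a section of $\bB\otimes\Omega(S)$ with $w_x\geq-\lambda_x$ for all $x$.
\end{lemma}

\begin{proof}
We drop the subscript $x$. The elements of $Z$ are overconvergent, so $(U_p^0)^kZ\subset\cM(\cA_\delta)\dlog t$ for large $k$. Both $U_p$ and $U_p^0$ preserve $\nabla\cM_0$, and they agree modulo it by Lemma \ref{change}(2). Since $Z=U_p^kZ$, the first assertion follows.

Call a pair $(b,c)$ of nonnegative rationals a \emph{bound} if every element of $Z_0$ can be written as $m\dlog t+\nabla f$ with
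\[
m\in\cM(\cA_\delta),\qquad v_D(m)\geq-b,\qquad v_D(f)\geq-b,\qquad v_Q(m)\geq-c .
\]
Some bound exists. Apply $p^{-r_0}U_p$ and Lemma \ref{change}(2). We find that every $\omega\in Z_0$ can also be written as $m_1\dlog t+\nabla f_1$, where $m_1=p^{-r_0}U_p^0m$ for some $m$ as above, and
\[
v_{Q'}(m_1)\geq-c-r_0,\qquad v_D(f_1)\geq1-r_0-b .
\]
Since $\omega$ is integral, $v_D(m_1)\geq-b_1$, where $b_1=(b+r_0-1)^+$. By \eqref{key}, the pair
\[
\Big(b_1,\ (1-\tfrac1p)b_1+\tfrac1p(c+r_0)\Big)
\]
is again a bound.

After finitely many steps $b=0$, and from then on $c$ tends to $r_0/(p-1)<\lambda\delta$. At that stage $f_1\in\varpi D$. So $\omega$ reduces to $\bar m_1\dlog t$, and eventually $w(\bar m_1)\geq-\lambda$.
\end{proof}

\subsection{The minimal $F$-crystal}

\begin{proposition}\label{minimal}
Suppose that $M$ is irreducible, that $n<p$ and that $Z\neq0$. Then there is a stable lattice for which
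\[
\mu(\bC)\geq-(n+1)\kappa-\Lambda/p .
\]
\end{proposition}

\begin{proof}
We first show that $Z$ generates $\cM$. Let $\cM_1\subset\cM$ be the smallest $\nabla$-stable submodule with $Z\subset\cM_1\otimes\Omega$. At one point of $S$, apply Lemma \ref{ante} to a $\theta$-stable lattice in $\cM_1\otimes\cE_0$. This gives a $\nabla$-stable subspace $\cM_2\subset\cM_0$, of the same total dimension, with
\[
\cM_1\otimes\cE_0=\varphi_0(\nu_0^*\cM_2)=\varphi(\nu^*\cM_2).
\]
Then $Z=U_pZ\subset\cM_2\,dt$, which forces $\cM_2=\cM_1\otimes\cE_0$. So $\cM_1$ is a nonzero sub-$F$-isocrystal, and $\cM_1=\cM$.

Let $N$ be the intersection of all stable lattices $N_1$ with $Z_0\subset N_1\otimes\Omega$. It has full rank by the previous paragraph. It is stable, because $\nu$ is finite free on $\cO_\cK$ and so $\nu^*$ commutes with intersections. The $\nabla$-stable sublattice $N_2\subset N$ generated by $N'$ and $Z_0\otimes\Omega^{-1}$ is also stable, since
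\[
N_2\subset N=\varphi(\nu^*N')\subset\varphi(\nu^*N_2).
\]
Hence $N_2=N$. This equality persists when $E$ is enlarged.

By Lemma \ref{poles}, each element of $Z_0$ defines a morphism $\bT\to\bB$, where $\bT=\Omega(S)^{-1}(-\sum\lambda_xx)$. On each component $\bT$ has degree at least $-\kappa-\Lambda$. Fix a component and a nonzero rational vector field $\xi$ on it. Let $A_0$ be the subspace of the generic fibre of $\bB$ spanned by the images of these morphisms and of $\bC$, and put $A_{i+1}=A_i+\xi A_i$. Since $N_2=N$, this chain increases strictly until it fills the generic fibre. It does so by step $n-1$.

Let $f:\bB\to\bL$ be a nonzero morphism on this component, and let $i\leq n-1$ be minimal with $f(A_i)\neq0$. For $m\in A_0$, the expression $f(\xi^im)$ is linear in $m$ and homogeneous of degree $i$ in $\xi$ over the function field. By (I), it defines a nonzero morphism from $\bC$ or from $\bT$ to $\bL\otimes\Omega(S)^i$. Therefore
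\[
\mu(\bB)\geq\min\big(\mu(\bC),\,-\kappa-\Lambda\big)-(n-1)\kappa .
\]
Combine this with Proposition \ref{degree}. According to which term attains the minimum, we obtain
\[
\mu(\bC)\geq-\frac{p+1}{p-1}(n-1)\kappa\qquad\text{or}\qquad\mu(\bC)\geq-(n-1)\kappa-\frac{n\kappa+\Lambda}p .
\]
Since $n<p$, either inequality implies the proposition.
\end{proof}

\section{Finishing the proof of Theorems \ref{main} and \ref{unit}}\label{s:fin}

\subsection{Choosing the lattices}
For Theorem \ref{unit}, take $N$ \'etale. Then $\mu(\bC)\geq0$.

For Theorem \ref{main} we may assume that $M$ is irreducible. Indeed, $L$-functions are multiplicative in exact sequences, the constituents of $M$ are integral with breaks at most $\lambda_x$, and the right side of \eqref{goal} is superadditive in $n$. We may also assume that $Z\neq0$. Take $N$ as in Proposition \ref{minimal}. At one point $x\in S$ replace $Q_x$ by $p^{-b}Q_x$, where
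\[
\frac b{p\delta_x}=(n+2)\kappa+\frac\Lambda p .
\]
This preserves \eqref{key}, and it adds $b/(p\delta_x)$ to the valuation $w_x$ of $\bC$. Afterwards $\mu(\bC)\geq\kappa$.

In both cases Proposition \ref{degree} gives
\begin{equation}\label{z}
n(g-1+|S|)+\frac{\deg\bC}a\leq z+\epsilon\Lambda ,
\end{equation}
with $z$ as in the theorem concerned. Define local modules
\[
P_x=\cM(\cA_{\delta_x})\cap D_x\cap Q_x,\qquad P_x'=\cM(\cA_{p\delta_x})\cap D'_x\cap Q'_x .
\]
Then $U_p^0P_x\subset P'_x\subset P_x$, the second inclusion by \eqref{key}. Define global modules
\begin{align*}
\cW&=\{\omega\in N_V\otimes\Omega\ :\ \omega\in P_x\dlog t+\nabla D_x\text{ for all }x\in S\},\\
\Gamma&=\{\omega\in N'_V\otimes\Omega\ :\ \omega\in P'_x\dlog t\text{ for all }x\in S\}.
\end{align*}
We have $\Gamma\subset\cW$, and $Z\subset\cW[1/p]$ by Lemma \ref{poles}.

\subsection{Estimating the image of $U_p$}

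\begin{lemma}\label{image}
We have $U_p\cW\subset\Gamma+p\cW$.
\end{lemma}

\begin{proof}
Let $\omega\in\cW$. Then $U_p\omega\in N_V'\otimes\Omega$. By Lemma \ref{change} and the identity $U_p\nabla=p\nabla U_p$, at each $x$ we have
\[
U_p\omega\in P'_x\dlog t+p\nabla f_x\qquad\text{for some } f_x\in D'_x .
\]

In the setting of Theorem \ref{main}, Lemma \ref{RR}(1) says that the map
\[
N'_V\oplus\bigoplus_xP'_x\longrightarrow\bigoplus_xD'_x
\]
is surjective modulo $\varpi$. Its source is $\varpi$-adically complete, so it is surjective. Choose $f\in N'_V$ with $f-f_x\in P'_x$ for all $x$. Then $\nabla f\in\cW$. Also $U_p\omega-p\nabla f\in\Gamma$, because $N_V'$ and the $P'_x$ are stable under $p\nabla$ and $p\theta$ respectively.

In the setting of Theorem \ref{unit} we have $N'=N$. In the same way, Lemma \ref{RR}(2) gives a form $\eta\in N_V\otimes\Omega$ with $\eta-\nabla f_x\in P'_x\dlog t$ for all $x$. Then $\eta\in\cW$ and $U_p\omega-p\eta\in\Gamma$.
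\end{proof}

\begin{lemma}\label{count}
With $h^0(u)$ defined for $\bC$ as in Lemma \ref{RR}, we have
\[
\ell\big((\Gamma+p^r\cW)/p^r\cW\big)\leq\int_0^rh^0(u)\,du .
\]
\end{lemma}

\begin{proof}
For $c\in v(\varpi)\Z_{\geq0}$ put $\Gamma^c=\Gamma\cap p^c(N'_V\otimes\Omega)$ and $u(c)=(1-\frac1p)c$. By \eqref{key}, the elements of $\Gamma^c$ satisfy $v_{Q_x}\geq u(c)$. They are therefore divisible in $\cW$ by a scalar of valuation at least $u(c)$.

Let $Y_c$ be the image of $p^{-c}\Gamma^c$ in $(N'_V\otimes\Omega)/\varpi$. Its elements are sections of $\bC\otimes\Omega(S)$ with
\[
w_x\geq-\frac c{p\delta_x}=-u(c)\lambda_x .
\]
Thus $\dim Y_c\leq h^0(u(c))$.

The spaces $Y_c$ increase with $c$. Choose elements $\gamma_i\in\Gamma^{c_i}$ such that, for every $c$, the reductions of the $p^{-c_i}\gamma_i$ with $c_i\leq c$ form a basis of $Y_c$. By induction on $c$, the module $\Gamma$ is generated by $\Gamma^c$ and the $\gamma_i$ with $c_i<c$. Taking $c$ large, we see that the length in question is at most
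\[
\sum_i\big(r-u(c_i)\big)^+=\int_0^r\#\{i:u(c_i)\leq u\}\,du\leq\int_0^rh^0(u)\,du.\qedhere
\]
\end{proof}

\subsection{Finishing the proof}
By Lemma \ref{image} the module $\cW$ is $U_p$-stable. For rational $r\in[0,1]$, Lemmas \ref{length}, \ref{image} and \ref{count} give
\[
\sum_i(r-h_i)^+\leq\frac1a\int_0^rh^0(u)\,du .
\]
By Lemma \ref{RR}(2) and \eqref{z}, this yields \eqref{goal} with $z+\epsilon\Lambda$ in place of $z$. Letting $\epsilon\to0$ proves both theorems. \qed

\section{Examples with many segments of slope zero}\label{s:ex}
We prove Theorem \ref{sharp}. By Tsuzuki's theorem \cite{Ts}, a $p$-adic representation of $\pi_1(V)$ with finite local monodromy gives a unit-root overconvergent $F$-isocrystal with the same $L$-function. Its breaks are those of the representation \cite[Ch.~19]{Ke1}. So it suffices to construct representations.

\subsection{A representation modulo $p$}
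Put $A=\left(\begin{smallmatrix}t^{p-1}&1\\1&0\end{smallmatrix}\right)$. The equation $Y=Y^{(p)}A$ for an invertible matrix $Y$ defines a representation
\[
\bar\rho:\pi_1(\mathbb A^1_{\F_p})\to\mathrm{GL}_2(\F_p),\qquad \gamma(Y)=\bar\rho(\gamma)^{-1}Y .
\]
Let $\mathcal C$ be the Cartier operator, and let $\Psi=\mathcal C\circ\Sym^kA$, acting on vectors of polynomial $1$-forms. The trace formula modulo $p$ \cite{De} says that the $L$-function of $\Sym^k\bar\rho$ over $\F_{p^a}$ is $\det(1-s\Psi^a)$. Its degree is thus the stable rank of $\Psi$. The same holds after pullback along a polynomial map.

Let $k<p$. In the monomial basis $e_0,\dots,e_k$ of $\Sym^k$ we have
\begin{equation}\label{psi}
\Psi(t^je_b\dlog t)=\sum_{l=0}^b\binom bl\,t^l\,\mathcal C(t^{j-l}\dlog t)\,e_{k-b+l}.
\end{equation}
For $j>b$ this lowers the degree in $t$. For $1\leq j\leq b$ it equals $\binom bjt^je_{k-b+j}\dlog t$. So $\Psi$ is bijective on the span of the $k(k+1)/2$ forms with $1\leq j\leq b\leq k$, and it is locally nilpotent on the quotient. For $k=2$ its nonzero eigenvalues are $1$ and $\pm\sqrt2$.

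The rows of $Y$ have the form $(y,y^p)$, where $y^{p^2}+t^{p-1}y^p-y=0$. By Hensel's lemma this equation has a root $y_0=t^{-1}+\cdots$ in $\F_p((1/t))$. If $y$ is an independent root, then $\beta=y_0y^p-y_0^py$ is nonzero and satisfies $\beta^p=-\beta$. The ratio $\xi=y/y_0$ satisfies
\[
\xi^p-\xi=\beta\,y_0^{-(p+1)}.
\]
So inertia at $\infty$ acts through $\Z/p$, with break $p+1$. For odd $p$, the decomposition group $G_\infty$ acts through the dihedral group of maps $\xi\mapsto\pm\xi+c$ with $c\in\F_p$.

\subsection{Lifting to characteristic zero}

\begin{lemma}\label{lift}
The representation $\bar\rho$ has a $p$-adic lift $\rho$ on which inertia at $\infty$ still acts through $\Z/p$.
\end{lemma}

\begin{proof}
For $p=2$, lift $\mathrm{GL}_2(\F_2)=S_3$ to $\mathrm{GL}_2(\Z_2)$.

Let $p$ be odd and put $\cO=\Z_p[\zeta_p+\zeta_p^{-1}]$. The dihedral group of order $2p$ acts on the rank two $\cO$-module $\Z_p[\zeta_p]$. The reductions of this module and of its dual are the two nonsplit extensions between the trivial character and the sign character. One of the two modules is therefore a lift $\rho_\infty$ of $\bar\rho|_{G_\infty}$.

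We lift $\bar\rho$ modulo successive powers of $\varpi$, keeping its restriction to $G_\infty$ equal to $\rho_\infty$. This is possible provided that $H^2(\pi_1,\ad\bar\rho)=0$ and that $H^1(\pi_1,\ad\bar\rho)\to H^1(G_\infty,\ad\bar\rho)$ is surjective. The first condition holds by Artin--Schreier theory, because $\mathbb A^1$ is affine.

For the second, let $(H,\varphi)$ be the Frobenius module of $\ad\bar\rho$ over $\F_p[t]$. By Artin--Schreier theory, the cokernel of restriction is the cokernel of $\varphi-1$ on the compact group $(H\otimes\F_p((1/t)))/H$. Under the residue pairing, its dual is the space of vectors in $H^\vee dt$ fixed by the Cartier operator. Now $\ad\bar\rho=1\oplus(\Sym^2\bar\rho\otimes\det\bar\rho^{-1})$ is self-dual, and $\det A=-1$. So this operator is $\mathcal C\oplus(-\Psi)$ with $k=2$. Its nonzero eigenvalues are $-1$ and $\pm\sqrt2$, and none of them equals $1$.
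\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
Let $k=n-1$. Let $f\in\overline\F_p[t]$ be squarefree of degree $d$, and let $c\in\overline\F_p^\times$. Pull back $\Sym^k\rho$ along $cf:\mathbb A^1\to\mathbb A^1$. Since $p\nmid d$, the highest break at $\infty$ is $d(p+1)$. The number of segments of slope zero is the degree of the $L$-function modulo $\varpi$. This is the stable rank of the pulled-back operator $\Psi_c$.

Let $\eta$ run over the $d$ forms $dt/(t-\alpha)$ with $f(\alpha)=0$. The forms $(cf)^j\eta$ with $1\leq j\leq k$ are a basis of the polynomial forms with a pole of order at most $kd+1$ at $\infty$. As in \eqref{psi},
\[
\Psi_c\big((cf)^j\eta\,e_b\big)=\sum_{l=0}^b\binom bl\,c^{(j-l)/p}\,(cf)^l\,\mathcal C(f^{j-l}\eta)\,e_{k-b+l}.
\]
Here $|j-l|<p$, and there are three cases.
\begin{itemize}
\item If $l=j$, then $\mathcal C\eta=\eta$.
\item If $l>j$, then $\mathcal C(f^{j-l}\eta)$ has only simple poles, so it is a linear combination of the forms $\eta$. The exponent $(j-l)/p$ of $c$ is negative.
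\item If $l<j$, then $\mathcal C(f^{j-l}\eta)$ is a linear combination of the forms $f\eta=c^{-1}(cf)\eta$. The total exponent $(j-l)/p-1$ of $c$ is again negative.
\end{itemize}
Thus $\Psi_c$ preserves the span of the $(cf)^j\eta\,e_b$, and its matrix has entries in $\overline\F_p[c^{-1/p}]$. At $c^{-1/p}=0$ this matrix is a direct sum of $d$ copies of the matrix of \eqref{psi} on the forms with $j\leq k$. Stable rank is lower semicontinuous. So for all but finitely many $c$, the stable rank of $\Psi_c$ is at least
\[
\frac{d\,k(k+1)}2=\frac{n(n-1)}{2(p+1)}\cdot d(p+1).
\]
This proves Theorem \ref{sharp}. \qed

\end{document}
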